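\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\runinhead}{\vspace{3mm} \noindent\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\kh}{K_H}
\newcommand{\En}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\chid}{\chi^{\mathrm{d}}}
\newcommand{\chic}{\chi^{\mathrm{c}}}
\newcommand{\erwxi}[1]{\langle{#1}\rangle}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\ssup}[1]{{\scriptscriptstyle{({#1})}}}

\numberwithin{equation}{section}

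\begin{document}

\title[A short proof for the PAM with time-coupled diffusion]{A Short Proof of the Moment Asymptotics\\ for the Accelerated and Decelerated\\ Parabolic Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{quote}
{\it Abstract.} K\"onig and Schmidt determined the expected total mass of the parabolic Anderson model, to logarithmic precision, in four regimes of a diffusion rate that depends on the time horizon. We give a short, self-contained proof of their result in all four regimes. The upper bound comes from one martingale, which controls the Dirichlet energy of the regularised local times on the whole lattice. The lower bound comes from Jensen's inequality. No large deviation principle, spatial compactification or density formula for local times is needed, and the technical hypotheses of the original result can be dropped.
\end{quote}

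\medskip

\noindent{\it MSC 2020.} 60K37, 60F10, 60J55, 82B44.

\smallskip

\noindent{\it Keywords and phrases.} Parabolic Anderson model, moment asymptotics, local times, exponential martingale, vertex-reinforced jump process.

\section{Introduction}

Let $(\xi(z))_{z\in\zd}$ be independent and identically distributed real random variables, with expectation denoted by $\erwxi{\,\cdot\,}$, and let $\kappa(t)>0$ satisfy $t\kappa(t)\to\infty$. For each horizon $t$, the parabolic Anderson model with diffusion rate $\kappa(t)$ is the equation
\begin{equation*}
\partial_s u^{\ssup t}=\kappa(t)\Delta u^{\ssup t}+\xi u^{\ssup t}\quad\text{on }(0,\infty)\times\zd,\qquad u^{\ssup t}(0,\cdot)=\1_0,
\end{equation*}
where $\Delta f(z)=\sum_{|e|=1}[f(z+e)-f(z)]$. We are interested in $U(t)=\sum_z u^{\ssup t}(t,z)$. Under $\ee_x$, let $(X_s)$ be the walk from $x$ that makes each of the $2d$ unit steps at rate $\kappa(t)$, and let $\ell_s(z)=\int_0^s\1_{\{X_{s'}=z\}}\,\D s'$ be its local times. With $H(y)=\log\erwxi{\E^{y\xi(0)}}$, the Feynman--Kac formula gives
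\begin{equation}\label{FK}
U(t)=\ee_0\Big[\E^{\int_0^t\xi(X_s)\,\D s}\Big],\qquad
\erwxi{U(t)}=\ee_0\Big[\exp\Big\{\sum_{z\in\zd}H(\ell_t(z))\Big\}\Big].
\end{equation}

For constant $\kappa$, the asymptotics of $\erwxi{U(t)}$ were found in \cite{GM98}, \cite{BK01} and \cite{HKM06}. K\"onig and Schmidt \cite[Theorems~3.1 and~3.2]{KS12} extended them to four regimes of $\kappa(t)$, called Phases~1--4, with details in the thesis \cite{S10}. Their proof uses large deviation principles for the local times and an eigenvalue expansion that confines the walk to a box. Phase~3 also needs the joint density of the local times \cite{BHK07} and a finite-element passage from discrete to continuous variational formulas, as in \cite{BK10}. Phase~4 instead relies on the deviation theory for random walk in random scenery \cite{GKS07}. In both phases, high peaks require separate estimates. For the related problem of self-intersection local times, isomorphism theorems offer an alternative to the density formula, see \cite{C10} and \cite{L12}.

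We replace these tools by one inequality, Proposition~\ref{two}(b), whose proof takes half a page. It uses the exponential martingale of Donsker and Varadhan \cite{DV75} with a test function built from the running local times. The closest earlier result is the formula of Sabot and Tarr\`es \cite[Section~3.1]{ST16} for the density of the time-changed vertex-reinforced jump process with respect to the walk. On a finite graph, their density is the case $m=1$ of our martingale. What we add is a spatially averaged version, whose error term is smaller by the volume of the averaging box, and its application to \eqref{FK}. The averaging uses the same convexity in the logarithm of the test function as the minimax argument of \cite{C22}. Our lower bound is a classical argument from the theory of Lifshitz tails, compare \cite{P77}. Beyond textbook facts, we use only the Gagliardo--Nirenberg inequality \eqref{GN}.

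Section~\ref{sec_ass} contains the assumptions and the variational formulas. In Section~\ref{sec_results} we state the theorem and two propositions behind it. The propositions are proved in Sections~\ref{sec_two} and~\ref{sec_general}, and the theorem in Section~\ref{sec_phases}.

\section{Assumptions and Preliminaries}\label{sec_ass}

We write $f_t\ll g_t$ if $f_t/g_t\to0$ as $t\to\infty$. Integrals without a domain are over $\rd$. We often use that a convex function $F\colon[0,\infty)\to\rr$ with $F(0)=0$ satisfies
\begin{equation}\label{convex}
F(\sigma y)\le\sigma F(y),\qquad y\ge0,\ \sigma\in[0,1].
\end{equation}

\subsection{Model Assumptions}

The function $H$ is convex with $H(0)=0$. Throughout, we make the following assumption of \cite{KS12}, of which we need only the pointwise version.

\begin{ass}\label{ass_h}
$H$ is finite on $[0,\infty)$. For some $\gamma\ge0$, $\rho>0$ and some continuous $\kh\colon(0,\infty)\to(0,\infty)$ that varies regularly with index $\gamma$,
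\begin{equation*}
\Phi_\tau(y):=\frac{H(\tau y)-yH(\tau)}{\kh(\tau)}\longrightarrow\rho\widehat H(y)\quad\text{as }\tau\to\infty,\qquad y\ge0.
\end{equation*}
Here $\widehat H(0)=0$, and for $y>0$ we put $\widehat H(y)=y\log y$ if $\gamma=1$ and $\widehat H(y)=(y-y^\gamma)/(1-\gamma)$ otherwise.
\end{ass}

Note that $\widehat H<0$ on $(0,1)$ and $\widehat H>0$ on $(1,\infty)$. The length scale of Phase~3 is a solution $\alpha_t\in(0,t^{1/d}]$ of
\begin{equation}\label{alpha_def}
\kh\Big(\frac t{\alpha_t^d}\Big)=\frac{t\kappa(t)}{\alpha_t^{d+2}}.
\end{equation}

\begin{lemma}\label{regvar}
\begin{enumerate}
\item[\textup{(a)}] $\liminf_{\tau\to\infty}\kh(\tau)>0$.
\item[\textup{(b)}] For each $q>\gamma\vee1$ there are $A,\tau_0>0$ with $\Phi_\tau(y)\le Ay^q$ for all $y\ge0$ and $\tau\ge\tau_0$.
\item[\textup{(c)}] Let $\gamma<1+2/d$ and $\kh(t)/t\ll\kappa(t)\ll t^{2/d}$. Then \eqref{alpha_def} has a solution in $(0,t^{1/d}]$ for large $t$, and any choice of such solutions satisfies $1\ll\alpha_t\ll t^{1/d}$.
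\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $D(\tau)=H(2\tau)-2H(\tau)$ is nondecreasing by convexity, and $D(\tau)\sim\rho\widehat H(2)\kh(\tau)$.

(b) For large $\tau$ we have $D(\tau)\le C\kh(\tau)$ and $\kh(2\tau)\le2^q\kh(\tau)$. Telescoping gives
$$
\frac{\Phi_\tau(2^n)}{2^n}=\sum_{k=0}^{n-1}\frac{D(2^k\tau)}{2^{k+1}\kh(\tau)}\le C\sum_{k=0}^{n-1}2^{k(q-1)}\le C'2^{n(q-1)},\qquad n\in\nn.
$$
By \eqref{convex}, this proves the claim for $y\ge1$. On $[0,1]$ we have $\Phi_\tau\le0$.

(c) Put $\Psi(\tau)=\kh(\tau)\tau^{-1-2/d}$ and $\tau_t=t/\alpha_t^d$. Then \eqref{alpha_def} reads $\Psi(\tau_t)=\kappa(t)t^{-2/d}$, and $\Psi(t)\ll\kappa(t)t^{-2/d}\ll1$. As $\Psi$ is continuous and positive, solutions $\tau_t\ge1$ exist for large $t$ and tend to infinity. As $\Psi$ varies regularly with negative index, $\sup_{\tau\ge ct}\Psi(\tau)=O(\Psi(t))$ for every $c>0$ \cite[Theorem~1.5.2]{BGT87}. Hence $\tau_t\ll t$.
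\end{proof}

\subsection{Variational Formulas}

For $\alpha\in[1,\infty)$, let $\St_\alpha$ consist of the functions in $\mathrm L^2(\rd)$ that are constant on each cell $\alpha^{-1}(z+[0,1)^d)$, $z\in\zd$, and let $\St_\infty=\mathrm H^1(\rd)$. With $e_1,\dots,e_d$ the unit vectors, put
$$
\En_\alpha(g)=\alpha^2\sum_{i=1}^d\norm{g(\cdot+e_i/\alpha)-g}_2^2,\qquad \En_\infty(g)=\norm{\nabla g}_2^2 .
$$
We identify $\St_1$ with $\ell^2(\zd)$, so that $\En_1(g)=-(\Delta g,g)$. These energies do not increase under $g\mapsto|g|$ or $g\mapsto(g-c)_+$, $c\ge0$, and $\En_\alpha\le\En_\infty$ on $\mathrm H^1(\rd)$. For $\alpha\in\{1,\infty\}$ define
\begin{equation*}
\chi_\alpha(F)=\inf\Big\{\En_\alpha(g)-\int F(g^2)\colon g\in\St_\alpha,\ \norm g_2=1\Big\}.
\end{equation*}
The discrete, continuous and random-scenery formulas of \cite{KS12} are
$$
\chid_\gamma(\rho)=\chi_1(\rho\widehat H),\qquad
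\chic_\gamma(\rho)=\chi_\infty(\rho\widehat H),\qquad
\chi_H^{\ssup{\mathrm{RWRS}}}(\theta)=\chi_\infty(\theta H).
$$
For $\gamma=0$, we have $\int\widehat H(g^2)=\norm g_2^2-|\{g\ne0\}|$.

The Gagliardo--Nirenberg inequality \cite{N59} states in particular that, for $1<r<1+2/d$,
\begin{equation}\label{GN}
\int|g|^{2r}\le C_{d,r}\,\En_\infty(g)^{d(r-1)/2},\qquad g\in\St_\infty,\ \norm g_2\le1.
\end{equation}
The exponent on the right is less than one. For $g\in\St_1$ with $\norm g_2\le1$, we simply have $\int|g|^{2r}\le1$ for every $r>1$.

\section{Results}\label{sec_results}

\subsection{Moment Asymptotics}

\begin{theorem}[Phase~1 -- Phase~4]\label{main}
Let Assumption~\textup{\ref{ass_h}} hold and $t\kappa(t)\to\infty$. Then the following holds as $t\to\infty$.
\begin{enumerate}
\item[\textup{(a)}] If $\kappa(t)\ll\kh(t)/t$, then
$$\log\erwxi{U(t)}=H(t)-t\kappa(t)\big(2d+o(1)\big).$$
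\item[\textup{(b)}] If $t\kappa(t)/\kh(t)\to\kappa_*\in(0,\infty)$, then
$$\log\erwxi{U(t)}=H(t)-t\kappa(t)\big(\chid_\gamma(\rho/\kappa_*)+o(1)\big).$$
\item[\textup{(c)}] If $\gamma<1+2/d$ and $\kh(t)/t\ll\kappa(t)\ll t^{2/d}$, then, with $\alpha_t$ from \eqref{alpha_def},
$$\log\erwxi{U(t)}=\alpha_t^dH\Big(\frac t{\alpha_t^d}\Big)-\frac{t\kappa(t)}{\alpha_t^2}\big(\chic_\gamma(\rho)+o(1)\big).$$
\item[\textup{(d)}] If $\gamma<1+2/d$ and $\kappa(t)/t^{2/d}\to\kappa^*\in(0,\infty)$, then
$$\log\erwxi{U(t)}=-t\kappa^*\big(\chi_H^{\ssup{\mathrm{RWRS}}}(1/\kappa^*)+o(1)\big).$$
\end{enumerate}
\end{theorem}

Parts (a)--(c) contain \cite[Theorem~3.1]{KS12}, and part (d) contains \cite[Theorem~3.2]{KS12}. We do not need the hypotheses $\gamma<2$ and $\kh(t)\gg\log t$ made there, nor regular variation of $\kappa$, nor a normalisation of $\xi$. In \cite{KS12} the error is written $\chi\cdot(1+o(1))$. This is the same as $\chi+o(1)$ if $\chi\ne0$, and has to be read in that way if $\chi=0$.

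\subsection{Two Inequalities}

All the probability in the proof is contained in the following non-asymptotic bounds. For $m\in\nn$, let $B_m=\{0,\dots,m-1\}^d$ and $\ell_s^{\ssup m}(z)=m^{-d}\sum_{k\in B_m}\ell_s(z-k)$.

\begin{proposition}\label{two}
Fix $t>0$ and write $\kappa=\kappa(t)$.
\begin{enumerate}
\item[\textup{(a)}] For every finitely supported $f\colon\zd\to\rr$ with $\norm f_2=1$,
\begin{equation*}
\erwxi{U(t)}\ge\exp\Big\{\sum_{z\in\zd}H\big(tf(z)^2\big)-t\kappa\,\En_1(f)\Big\}.
\end{equation*}
\item[\textup{(b)}] For every $a>0$ and $m\in\nn$,
\begin{equation*}
\ee_0\Big[\exp\Big\{\kappa\,\En_1\Big(\sqrt{a+\ell_t^{\ssup m}}-\sqrt a\Big)\Big\}\Big]\le\exp\Big\{\frac t{2am^d}\Big\}.
\end{equation*}
\end{enumerate}
\end{proposition}

\subsection{A Common Form of Phases 2--4}

Given a length scale $\alpha_t$, put
\begin{equation*}
\tau_t=\frac t{\alpha_t^d},\qquad b_t=\frac{t\kappa(t)}{\alpha_t^2},\qquad
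F_t(y)=\frac{\alpha_t^d}{b_t}\big(H(\tau_ty)-yH(\tau_t)\big).
\end{equation*}

\begin{proposition}\label{general}
Let either $\alpha_t\equiv1$ or $\alpha_t\to\infty$, and write $\ab=\lim_{t\to\infty}\alpha_t$. Suppose that
\begin{enumerate}
\item[\textup{(i)}] $b_t\to\infty$ and $\alpha_t^d=O(b_t)$;
\item[\textup{(ii)}] $F_t$ converges pointwise to a function $F\colon[0,\infty)\to\rr$;
\item[\textup{(iii)}] $F_t(y)\le Ay^q$ for all $y\ge0$ and all large $t$, where $A>0$, $q>1$, and $q<1+2/d$ if $\ab=\infty$.
\end{enumerate}
Then $\chi_\ab(F)$ is finite and
$$
Z_t:=\frac1{b_t}\Big(\log\erwxi{U(t)}-\alpha_t^dH(\tau_t)\Big)\longrightarrow-\chi_\ab(F).
$$
\end{proposition}

We will apply Proposition~\ref{two}(b) with $a$ a small multiple of $\tau_t$, which costs a term of order $\alpha_t^d/m^d$ in the exponent. So $m=1$ would do whenever $\alpha_t^d\ll b_t$. Large $m$ is needed for Phase~4, and for Phase~3 with bounded $\kh$.

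\section{Proof of the Two Inequalities (Proposition~\textup{\ref{two}})}\label{sec_two}

(a) Let $\mathcal H$ be the restriction of the matrix $\kappa\Delta+\xi$ to the support of $f$. The matrix $\E^{t\mathcal H}$ is symmetric with nonnegative entries. By the Feynman--Kac formula, its row sum at $x$ is at most $\ee_x[\E^{\int_0^t\xi(X_s)\,\D s}]$. Jensen's inequality for the spectral measure of $f$ and the bound $2f(x)f(y)\le f(x)^2+f(y)^2$ give
$$
\E^{t(\xi,f^2)-t\kappa\En_1(f)}=\E^{t(f,\mathcal Hf)}\le(f,\E^{t\mathcal H}f)\le\sum_xf(x)^2\,\ee_x\Big[\E^{\int_0^t\xi(X_s)\,\D s}\Big].
$$
Now apply $\erwxi{\,\cdot\,}$, using independence on the left and shift invariance on the right.

\smallskip

(b) Put $B=B_m$ and $n=m^d$, and consider
$$
\phi_s(z)=\sqrt{a+\ell_s^{\ssup m}(z)},\qquad \psi_s(z)=\prod_{k\in B}\phi_s(z+k)^{1/n},\qquad s\in[0,t].
$$
Both are adapted and continuous in $s$, start from $\sqrt a$, and take values in $[\sqrt a,\sqrt{a+t}\,]$. Between the jumps of the walk, $\partial_s\phi_s(z)=\1_{\{z\in X_s+B\}}/(2n\phi_s(z))$. This has two consequences. First,
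\begin{equation}\label{regret}
\frac{\partial_s\psi_s}{\psi_s}(X_s)=\frac1n\sum_{k\in B}\frac1{2n\,\phi_s(X_s+k)^2}\le\frac1{2an}.
\end{equation}
Second,
\begin{equation}\label{energy}
\frac{\D}{\D s}\En_1(\phi_s-\sqrt a)=-2(\Delta\phi_s,\partial_s\phi_s)=-\frac1n\sum_{k\in B}\frac{\Delta\phi_s}{\phi_s}(X_s+k)\le-\frac{\Delta\psi_s}{\psi_s}(X_s).
\end{equation}
The last step is the inequality between the geometric and the arithmetic mean,
$$
\frac{\psi_s(z+e)}{\psi_s(z)}\le\frac1n\sum_{k\in B}\frac{\phi_s(z+k+e)}{\phi_s(z+k)},
$$
summed over the unit steps $e$. Now let
$$
M_s=\frac{\psi_s(X_s)}{\sqrt a}\exp\Big\{-\int_0^s\frac{\kappa\Delta\psi_{s'}+\partial_{s'}\psi_{s'}}{\psi_{s'}}(X_{s'})\,\D s'\Big\}.
$$
If $N^e$ is the Poisson process that counts the steps $e$ of the walk, then
$$
\D M_s=M_{s-}\sum_{|e|=1}\Big(\frac{\psi_s(X_{s-}+e)}{\psi_s(X_{s-})}-1\Big)\big(\D N^e_s-\kappa\,\D s\big).
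$$
The integrands are predictable and bounded on $[0,t]$, so $\ee_0[M_t]=M_0=1$. On the other hand, $\psi_t\ge\sqrt a$, \eqref{regret} and \eqref{energy} give
$$
M_t\ge\exp\Big\{\kappa\,\En_1(\phi_t-\sqrt a)-\frac t{2an}\Big\}.
$$
Taking expectations proves (b). \qed

\section{Proof of the Common Form (Proposition~\textup{\ref{general}})}\label{sec_general}

We drop the index $t$ from $\alpha_t$, $\tau_t$ and $b_t$, and write $F_\infty=F$. The functions $F_t$, $t\le\infty$, are convex and vanish at $0$ and $1$. Hence $-F_t(2)\le F_t\le0$ on $[0,1]$ and $F_t\ge0$ on $[1,\infty)$, and (iii) gives
\begin{equation}\label{growth}
|F_t(y)|\le C(1+y^q)\qquad\text{for $y\ge0$ and all large $t\le\infty$.}
\end{equation}
Fix $r>q$, with $r<1+2/d$ if $\ab=\infty$.

For every $\theta>0$, we have $\chi_\ab(\theta F)>-\infty$ by (iii) and \eqref{GN} or its counterpart on $\St_1$. A bounded, compactly supported test function shows that $\chi_\ab(\theta F)<\infty$. As an infimum of affine functions, $\theta\mapsto\chi_\ab(\theta F)$ is concave, hence continuous on $(0,\infty)$.

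\runinhead{Step 1: A pointwise inequality.} The limit $F$ may have infinite slope or a jump at zero. The next lemma deals with this, and with large values, in both the lower and the upper bound.

\begin{lemma}\label{trunc}
Let $\lambda\in\rr$ and $y_0>0$ be such that $G_t(y):=F_t(y)-\lambda y\le0$ on $[0,y_0]$ for all large $t\le\infty$. There is a constant $C$ with the following property. For every small $\eta>0$ there are $C_\eta,t_\eta<\infty$ such that, with $\delta=\eta^2$,
\begin{equation*}
G_s(u^2)\le(1-\eta)\,G_t\big((v-2\delta)_+^2\big)+C\eta v^{2r}+C_\eta|u-v|^{2r}\1_{\{|u-v|>\delta\}}
\end{equation*}
for all $u,v\ge0$ and $s,t\in[t_\eta,\infty]$.
\end{lemma}

\begin{proof}
Let $\eta<1$ and $9\eta^2\le y_0$, and put $h=(v-2\delta)_+$. If $|u-v|>\delta$, then \eqref{growth} and $r>q$ give
$$
|G_s(u^2)|+|G_t(h^2)|\le C\big(1+v^{2q}+|u-v|^{2q}\big)\le\eta v^{2r}+C_\eta|u-v|^{2r}.
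$$
If $|u-v|\le\delta$ and $v\le2\delta$, then $h=0$ and $u^2\le9\delta^2\le y_0$, so the left side of the claim is nonpositive and the right side is nonnegative.

In the remaining case, $\delta\le u\le2v$ and $h\le u\le h+3\delta$. Pointwise convergence of convex functions is locally uniform on $(0,\infty)$. Together with \eqref{growth} and $r>q$, this yields a $t_\eta$ such that
$$
G_s(u^2)\le G_t(u^2)+\eta u^{2r},\qquad u\ge\delta,\ s,t\in[t_\eta,\infty].
$$
Write $u^2=(1-\eta)h^2+\eta p$, where $p=h^2+(u^2-h^2)/\eta\le u^2+6\eta u$. By convexity,
$$
G_t(u^2)\le(1-\eta)G_t(h^2)+\eta G_t(p).
$$
If $p\le y_0$, then $G_t(p)\le0$. Otherwise $u>\eta$, so that $y_0<p\le7u^2$ and $G_t(p)\le Cu^{2r}$ by \eqref{growth}. Since $u\le2v$, the claim follows.
\end{proof}

\runinhead{Step 2: The lower bound.} Every compactly supported $h\in\St_\alpha$ with $\norm h_2\le1$ satisfies
\begin{equation}\label{lower}
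\int F_t(h^2)\le\norm h_2^2\,Z_t+\En_\alpha(h).
\end{equation}
For $\norm h_2=1$, this is Proposition~\ref{two}(a) with $f(z)=\alpha^{-d/2}h(z/\alpha)$. The general case follows by normalising $h$ and using \eqref{convex} with $\sigma=\norm h_2^2$.

Fix $g\in\St_\ab$ with $g\ge0$ and $\norm g_2=1$, and let $g_t\in\St_\alpha$ be obtained by averaging $g$ over each cell. Since $g\in\mathrm L^2\cap\mathrm L^{2r}$, we have $g_t\to g$ in both spaces (if $\ab=1$, then $g_t=g$). Averaging is an $\mathrm L^2$-contraction that commutes with the shifts by $e_i/\alpha$. So the compactly supported function $h_t=(g_t-2\delta)_+$ satisfies $\norm{h_t}_2\le1$ and $\En_\alpha(h_t)\le\En_\ab(g)$.

Apply Lemma~\ref{trunc} with $\lambda=0$, $y_0=1$, $s=\infty$, $u=g$ and $v=g_t$. Integrating and using \eqref{lower}, we find
$$
\int F(g^2)\le(1-\eta)\big(\norm{h_t}_2^2\,Z_t+\En_\ab(g)\big)+C\eta\int g^{2r}+o(1),\qquad t\to\infty.
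$$
Here $\norm{h_t}_2\to\norm{(g-2\delta)_+}_2$, which tends to $1$ as $\eta\downarrow0$. Thus $\liminf_{t\to\infty}Z_t\ge\int F(g^2)-\En_\ab(g)$. The supremum of the right side over $g$ is $-\chi_\ab(F)$.

\runinhead{Step 3: A pathwise upper bound.} Fix $\theta>1$ and $\lambda>-\chi_\ab(\theta F)/\theta$. By continuity in $\theta$, it remains to show that $\limsup_{t\to\infty}Z_t\le\lambda$.

Put $G_t(y)=F_t(y)-\lambda y$. By the choice of $\lambda$, there is $c>0$ with $\int G_\infty(h^2)\le\En_\ab(h)/\theta-c$ for all $h\in\St_\ab$ with $\norm h_2=1$. Such $h$ can have arbitrarily small energy, so $G_\infty(y_0)<0$ for some $y_0>0$. By (ii) and \eqref{convex}, Lemma~\ref{trunc} applies with this $\lambda$ and $y_0$. Normalising as in Step~2, we also get
\begin{equation}\label{subnorm}
\int G_\infty(h^2)\le\En_\ab(h)/\theta,\qquad h\in\St_\ab,\ \norm h_2\le1.
\end{equation}

For small $\eta$ and $\delta=\eta^2$, define the rescaled local times and their regularised roots by
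$$
L_m(x)=\frac1\tau\,\ell_t^{\ssup m}(\lfloor\alpha x\rfloor),\qquad w_m=\sqrt{\delta^2/4+L_m}-\delta/2\in\St_\alpha .
$$
Then $\int L_m=1$, $0\le w_m\le\sqrt{L_m}\le\alpha^{d/2}$ and $\sqrt{L_m}-w_m\le\delta/2$. In this notation, \eqref{FK} and Proposition~\ref{two}(b) with $a=\tau\delta^2/4$ read
\begin{equation}\label{scaled}
\E^{bZ_t}=\ee_0\big[\E^{b\int F_t(L_1)}\big],\qquad
\ee_0\big[\E^{b\,\En_\alpha(w_m)}\big]\le\exp\Big\{\frac{2\alpha^d}{\delta^2m^d}\Big\}.
\end{equation}

Let $g\in\St_\ab$ be any function with $g\ge0$ and $\norm g_2\le1$. Wherever $|\sqrt{L_1}-g|>\delta$, we have $|\sqrt{L_1}-g|\le2|w_1-g|$. Moreover, $\int g^{2r}\le C(1+\En_\ab(g))$. Apply Lemma~\ref{trunc} with $u=\sqrt{L_1}$ and $v=g$, with $G_t$ on the left and $G_\infty$ on the right. Integrating and using \eqref{subnorm} for $h=(g-2\delta)_+$, we obtain, for $t\ge t_\eta$ and every path,
\begin{equation}\label{pathwise}
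\int F_t(L_1)\le\lambda+C\eta+\Big(\frac1\theta+C\eta\Big)\En_\ab(g)+4^rC_\eta\int|w_1-g|^{2r}.
\end{equation}
Here $C$ does not depend on $\eta$, and we take $\eta$ so small that $1/\theta+C\eta<1$.

\runinhead{Step 4: Conclusion for $\ab=1$.} Choose $g=w_1$ in \eqref{pathwise}. Then \eqref{scaled} gives $Z_t\le\lambda+C\eta+2/(\delta^2b)$. Let $t\to\infty$ and then $\eta\downarrow0$.

\runinhead{Step 5: Conclusion for $\ab=\infty$.} Fix $m\in\nn$ and choose
$$
g(x)=\int_{[0,1)^d}w_m(x+y/\alpha)\,\D y.
$$
This function is Lipschitz with compact support, $0\le g\le\alpha^{d/2}$ and $\norm g_2\le1$. Its derivative $\partial_ig$ is an average of translates of $\alpha(w_m(\cdot+e_i/\alpha)-w_m)$, so that $\En_\infty(g)\le\En_\alpha(w_m)$.

Since $g$ arises from $L_1$ by two local averages and an increasing map, $g(x)$ lies between the smallest and the largest of the values $w_1(x+k/\alpha)$ with $k\in\zd$, $|k|_\infty\le m$. Splitting each $k$ into unit steps, we get
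$$
\norm{w_1-g}_2^2\le\sum_{|k|_\infty\le m}\norm{w_1(\cdot+k/\alpha)-w_1}_2^2\le C_m\alpha^{-2}\En_\alpha(w_1).
$$
As $|w_1-g|\le\alpha^{d/2}$, the last term of \eqref{pathwise} is at most $\varepsilon_t\En_\alpha(w_1)$, where
$$
\varepsilon_t=4^rC_\eta C_m\,\alpha^{d(r-1)-2}\longrightarrow0,
$$
because $r<1+2/d$. For large $t$, therefore,
$$
\int F_t(L_1)\le\lambda+C\eta+(1-\varepsilon_t)\,\En_\alpha(w_m)+\varepsilon_t\,\En_\alpha(w_1).
$$
H\"older's inequality and \eqref{scaled}, used for $m$ and for $1$, give
$$
Z_t\le\lambda+C\eta+\frac{2\alpha^d}{\delta^2b}\big(m^{-d}+\varepsilon_t\big).
$$
By (i), $\alpha^d/b$ is bounded. Letting $t\to\infty$, then $m\to\infty$ and then $\eta\downarrow0$ completes the proof. \qed

\section{Proof for Phases 1--4 (Theorem~\textup{\ref{main}})}\label{sec_phases}

\noindent\textbf{Phase 1.} The lower bound is Proposition~\ref{two}(a) with $f=\1_0$. For the upper bound, fix $\varepsilon\in(0,1/2)$ and note that
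$$
\sum_zH(\ell_t(z))-H(t)=\kh(t)\sum_z\Phi_t\big(\ell_t(z)/t\big)\le0.
$$
If $\max_z\ell_t(z)\le(1-\varepsilon)t$, then \eqref{convex} bounds the last sum by $\Phi_t(1-\varepsilon)/(1-\varepsilon)$. For large $t$, this is at most $-c_\varepsilon$ with some $c_\varepsilon>0$. Otherwise, $\varepsilon t+\ell_t$ is at least $t$ at one site and at most $2\varepsilon t$ at its $2d$ neighbours, so that
$$
\En_1\big(\sqrt{\varepsilon t+\ell_t}-\sqrt{\varepsilon t}\big)\ge2dt\big(1-\sqrt{2\varepsilon}\big)^2.
$$
By Proposition~\ref{two}(b) with $m=1$ and $a=\varepsilon t$, and Markov's inequality,
$$
\erwxi{U(t)}\,\E^{-H(t)}\le\E^{-c_\varepsilon\kh(t)}+\exp\Big\{\frac1{2\varepsilon}-2dt\kappa(t)\big(1-\sqrt{2\varepsilon}\big)^2\Big\}.
$$
Since $1\ll t\kappa(t)\ll\kh(t)$ and $\varepsilon$ is arbitrary, (a) follows.

\runinhead{Phase 2.} Take $\alpha_t\equiv1$ in Proposition~\ref{general}. Then $b_t=t\kappa(t)\to\infty$ and $F_t=(\kh(t)/b_t)\Phi_t\to(\rho/\kappa_*)\widehat H$. Lemma~\ref{regvar}(b) gives (iii), and (b) follows.

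\runinhead{Phase 3.} Take $\alpha_t$ from \eqref{alpha_def}, so that $b_t=\alpha_t^d\kh(\tau_t)$ and $F_t=\Phi_{\tau_t}$. By Lemma~\ref{regvar}(c), $\alpha_t$ and $\tau_t$ tend to infinity, so (ii) holds with $F=\rho\widehat H$. Lemma~\ref{regvar}(a) gives (i), and Lemma~\ref{regvar}(b) gives (iii) for any $q\in(\gamma\vee1,1+2/d)$. This proves (c).

\runinhead{Phase 4.} Take $\alpha_t=t^{1/d}$. Then $\tau_t=1$ and $b_t\sim\kappa^*t$, so (i) holds, and
$$
F_t(y)=\frac t{b_t}\big(H(y)-yH(1)\big)\longrightarrow F(y)=\frac{H(y)-yH(1)}{\kappa^*}.
$$
For $q$ as in Phase~3, Lemma~\ref{regvar}(b) with $\tau=\tau_0$ shows that $H(y)\le C(y+y^q)$. This gives (iii), since $F_t\le0$ on $[0,1]$. Finally, $\chi_\infty(F)=\chi_H^{\ssup{\mathrm{RWRS}}}(1/\kappa^*)+H(1)/\kappa^*$. The two terms containing $H(1)$ in Proposition~\ref{general} cancel up to $o(t)$, and (d) follows. \qed

\begin{thebibliography}{[HKM06]}

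\bibitem[BGT87]{BGT87}
N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \textit{Regular Variation}, Cambridge University Press, Cambridge, 1987.

\bibitem[BHK07]{BHK07}
D.~Brydges, R.~van der Hofstad and W.~K\"onig, Joint density for the local times of continuous-time Markov chains, \textit{Ann. Probab.} \textbf{35}(4), 1307--1332 (2007).

\bibitem[BK01]{BK01}
M.~Biskup and W.~K\"onig, Long-time tails in the parabolic Anderson model with bounded potential, \textit{Ann. Probab.} \textbf{29}(2), 636--682 (2001).

\bibitem[BK10]{BK10}
M.~Becker and W.~K\"onig, Self-intersection local times of random walks: exponential moments in subcritical dimensions, arXiv:1007.4069 (2010).

\bibitem[C10]{C10}
F.~Castell, Large deviations for intersection local times in critical dimension, \textit{Ann. Probab.} \textbf{38}(2), 927--953 (2010).

\bibitem[C22]{C22}
R.~Cerf, A martingale minimax exponential inequality for Markov chains, arXiv:2211.04856 (2022).

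\bibitem[DV75]{DV75}
M.~D.~Donsker and S.~R.~S.~Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, \textit{Commun. Pure Appl. Math.} \textbf{28}, 1--47 (1975).

\bibitem[GKS07]{GKS07}
N.~Gantert, W.~K\"onig and Z.~Shi, Annealed deviations of random walk in random scenery, \textit{Ann. Inst. Henri Poincar\'e, Probab. Stat.} \textbf{43}(1), 47--76 (2007).

\bibitem[GM98]{GM98}
J.~G\"artner and S.~A.~Molchanov, Parabolic problems for the Anderson model. II: Second-order asymptotics and structure of high peaks, \textit{Probab. Theory Relat. Fields} \textbf{111}(1), 17--55 (1998).

\bibitem[HKM06]{HKM06}
R.~van der Hofstad, W.~K\"onig and P.~M\"orters, The universality classes in the parabolic Anderson model, \textit{Commun. Math. Phys.} \textbf{267}(2), 307--353 (2006).

\bibitem[KS12]{KS12}
W.~K\"onig and S.~Schmidt, The parabolic Anderson model with acceleration and deceleration, in: \textit{Probability in Complex Physical Systems}, Springer, Berlin, 2012; arXiv:1010.3353.

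\bibitem[L12]{L12}
C.~Laurent, Large deviations for self-intersection local times in subcritical dimensions, \textit{Electron. J. Probab.} \textbf{17} (2012); arXiv:1011.6486.

\bibitem[N59]{N59}
L.~Nirenberg, On elliptic partial differential equations, \textit{Ann. Scuola Norm. Sup. Pisa (3)} \textbf{13}, 115--162 (1959).

\bibitem[P77]{P77}
L.~A.~Pastur, Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential, \textit{Theor. Math. Phys.} \textbf{32}, 615--620 (1977).

\bibitem[S10]{S10}
S.~Schmidt, Das parabolische Anderson-Modell mit Be- und Entschleunigung, PhD thesis, University of Leipzig (2010).

\bibitem[ST16]{ST16}
C.~Sabot and P.~Tarr\`es, Inverting Ray-Knight identity, \textit{Probab. Theory Relat. Fields} \textbf{165}, 559--580 (2016); arXiv:1311.6622.

\end{thebibliography}
\end{document}
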